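\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\op}{2\to2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Johnson-Lindenstrauss Embeddings of Kronecker Products\\ in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a linear Johnson-Lindenstrauss embedding that maps any $p$ tensors of order $d$ to the optimal dimension $O(\epsilon^{-2}\log p)$ and can be applied to a Kronecker product $x^{(1)}\otimes\dots\otimes x^{(d)}$, $x^{(j)}\in\R^{n_j}$, with
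$O\big(\sum_j n_j\log n_j+d^2\epsilon^{-2}\log(2d/\epsilon)(\log p)^{1.59}\big)$
operations. Earlier constructions need time at least quadratic in $\log p$, and Bamberger, Krahmer and Ward showed that this cannot be avoided with the Kronecker fast Johnson-Lindenstrauss transform. We replace the entrywise product in that transform by a matrix product. As a consequence, the set of all products $x\otimes y$ with $x,y\in\R^n$ has an almost isometric linear embedding into $\R^{O(n)}$ that is computable from the factors in time $O(n^{1.59})$. Also, fewer than $(\log p)^d$ Kronecker measurements suffice for every $d\ge2$. Conversely, we prove that estimating the norm of a tensor requires $e^{\Omega(d)}$ Kronecker measurements, even if they are adaptive and arbitrarily ill-conditioned.
\end{abstract}

\section{Introduction}

A Johnson-Lindenstrauss (JL) embedding \cite{JL} is a random linear map that preserves the distances between $p$ given points up to a factor $1\pm\epsilon$. Gaussian matrices achieve this with $O(\epsilon^{-2}\log p)$ rows. In kernel methods and tensor decompositions, the points are often Kronecker products
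\[
x=x^{(1)}\otimes\dots\otimes x^{(d)}\in\R^N,\qquad N=n_1\cdots n_d,
\]
or short sums of them. One then wants to compute the image of $x$ from its factors, without writing down its $N$ entries.

The known ways of doing so lose a power of $\log p$. Already for $d=2$, they compute at least $(\log p)^2$ numbers on the way to a sketch that needs only $\log p$. We show that this quadratic cost is not inherent in the problem.

\subsection{Background and prior work}

The Kronecker fast JL transform, or TensorSRHT \cite{BBK,JKW,Ahle}, applies a randomized Hadamard transform to each factor and samples entries of the resulting Kronecker product. Each output coordinate is thus a \emph{Kronecker measurement} $\langle v^{(1)}\otimes\dots\otimes v^{(d)},x\rangle$. Up to logarithmic factors, Ahle et al.\ \cite{Ahle} proved that $\epsilon^{-2}(\log p)^{d+1}$ samples suffice. Bamberger, Krahmer and Ward \cite{BKW} lowered this to $\epsilon^{-2}(\log p)^d$ and showed that the exponent $d$ is optimal for this transform. A similar lower bound holds for independent random Kronecker rows \cite{Ahle}.

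The exponential dependence on $d$ disappears if the factors are merged two at a time \cite{Ahle}. With the bound of \cite{BKW} for each merge, the running time becomes
\begin{equation}\label{eq:old}
\textstyle\sum_j n_j+\operatorname{poly}(d)\,\epsilon^{-2}(\log p)^2
\end{equation}
up to logarithmic factors. An ordinary JL embedding appended at the end makes the final dimension optimal, but it does not reduce \eqref{eq:old}. To our knowledge, no linear embedding with a smaller exponent of $\log p$ in its running time was known.

The loss is polynomial in the dimension when uniform guarantees are required. To embed all products $x\otimes y$ with $x,y\in\R^n$, one takes $\log p$ of order $n$. Then \eqref{eq:old} is no better than forming $x\otimes y$ explicitly.

\subsection{Contributions of this work}

We replace the exponent $2$ in \eqref{eq:old} by any $\tau>2\omega/3$, where $\omega$ is the exponent of matrix multiplication. Since $\omega<2.372$ \cite{omega}, one can take $\tau=1.59$. Strassen's algorithm already gives $\tau=1.88$. The embedding has optimal dimension, and its guarantee holds for arbitrary tensors.

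For two factors, we rotate each factor, arrange its entries in square matrices, and multiply these matrices. The main difficulty is to find rotations that are fast and still behave like Gaussian matrices on the whole tensor space, down to exponentially small probabilities.

The gain comes from cancellation between Kronecker measurements. It also lowers the number of such measurements from $(\log p)^d$ to about $(\log p)^{0.8d}$. Our second theorem shows that no amount of cancellation or adaptivity makes this number subexponential in $d$.

Section~\ref{sec:main} states the results, and Section~\ref{sec:prelim} collects tools and explains the argument. The construction is analyzed in Section~\ref{sec:proofs} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:concl} discusses what remains open.

\subsection{Related work}

For unstructured inputs, fast embeddings of optimal dimension are given in \cite{Jain,Chiclana}. Iterating randomized orthogonal transforms to obtain a contraction goes back to \cite{AL,AR}, and we separate large from small coordinates as in \cite{KW}.

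Matrix products also occur in tensor train and tensor network sketches \cite{RR,Cazeaux,Camano}, where they serve to control the dependence on $d$. The dependence of Kronecker sketches on the dimension of an embedded subspace is studied in \cite{BM}. Fast matrix multiplication has been used to embed many points at once \cite{BK} and to process batches of streaming updates \cite{AY}. Here it acts on the two factors of a single point.

Meyer, Swartworth and Woodruff \cite{MSW} proved exponential lower bounds for adaptive Kronecker queries under an assumption on the conditioning of the queries. We use their idea of hiding a random Kronecker product in Gaussian noise, and we remove the assumption for norm estimation.

\subsection{Notation}

We write $\|X\|_{L_q}=(\E|X|^q)^{1/q}$. For matrices, $\langle\cdot,\cdot\rangle$ is the Frobenius inner product, and $\|\cdot\|_F$, $\|\cdot\|_{\op}$, $\|\cdot\|_{S_q}$ are the Frobenius, spectral and Schatten norms. The rows of $U,V,B$ are $u_i,v_i,b_i$. We identify $x\otimes y$ with $xy^T$.

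For a power of two $L$, $H_L$ is the orthogonal Hadamard matrix, indexed by binary vectors. A \emph{sign matrix} is a diagonal matrix with independent Rademacher entries. The letters $g,g'$ denote independent standard Gaussian vectors or variables. The letter $C$ denotes absolute constants that may change from line to line.

\section{Main result}\label{sec:main}

\begin{definition}
A random matrix $A\in\R^{m\times N}$ is an $(\epsilon,\eta)$-JL embedding if
$\mathbb P(|\|Az\|_2^2-1|>\epsilon)\le\eta$ for every unit vector $z\in\R^N$.
\end{definition}

For the distances between $p$ points one takes $\eta$ of order $p^{-2}$. Throughout, $0<\epsilon,\eta\le1/2$, we put
\[
s:=2\lceil\log(1/\eta)\rceil,
\]
and $\tau>2\omega/3$ is fixed.

\begin{theorem}\label{thm:main}
Let $N=n_1\cdots n_d$. There is an $(\epsilon,\eta)$-JL embedding $A\in\R^{m\times N}$ with $m\le C\epsilon^{-2}s$ such that $A(x^{(1)}\otimes\dots\otimes x^{(d)})$ can be computed from the factors with at most
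\[
C\sum_{j=1}^d n_j\log n_j+C(\tau)\,\frac{d^2}{\epsilon^2}\log\Big(\frac{2d}{\epsilon}\Big)\,s^{\tau}
\]
arithmetic operations.
\end{theorem}

\begin{corollary}\label{cor:uniform}
For every $n$ there is a matrix $A$ with at most $C(\epsilon)n$ rows such that $A(x\otimes y)$ can be computed with $C(\epsilon,\tau)n^\tau$ operations, and
\[
(1-\epsilon)\|Z\|_F\le\|AZ\|_2\le(1+\epsilon)\|Z\|_F
\]
for all $Z=x\otimes y-x'\otimes y'$ with $x,y,x',y'\in\R^n$.
\end{corollary}

\begin{corollary}\label{cor:meas}
There is an $(\epsilon,\eta)$-JL embedding $A\in\R^{m\times N}$ with $m\le C\epsilon^{-2}s$ such that $Az$ is a linear function of
\[
r\le\big(C(\tau)d\epsilon^{-2}\big)^{\lceil d/2\rceil}\,s^{\,d-(2-\tau)\lfloor d/2\rfloor}
\]
Kronecker measurements of $z$.
\end{corollary}

\begin{remark}
Besides independent signs and permutations, the construction uses one fixed sign vector for each large power of two. These vectors do not depend on $d,\epsilon,\eta$ or the data. With probability at least $0.99$, a random choice is valid for all powers of two simultaneously. They play the role of the fixed restricted isometry in \cite{BKW}.
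\end{remark}

The exponential dependence on $d$ in Corollary~\ref{cor:meas} is necessary in a strong sense.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,d_0>0$ with the following property. Let $d\ge d_0$ and $n_1,\dots,n_d\ge2$. Consider a randomized algorithm that makes at most $e^{cd}$ adaptively chosen, exact Kronecker measurements of $z\in\R^N$ and returns a number. Then for some $z\ne0$, with probability greater than $1/3$, this number lies outside $[e^{-cd}\|z\|_2,\,e^{cd}\|z\|_2]$.
\end{theorem}

\section{Preliminaries and proof overview}\label{sec:prelim}

We use the following standard facts for $q\ge2$; see \cite{Ver}. Khintchine's inequality states that $\|\sum_i\xi_ia_i\|_{L_q}\le\sqrt q\|a\|_2$ for Rademacher variables $\xi_i$. Every $1$-Lipschitz function satisfies $\|f(g)-\E f(g)\|_{L_q}\le C\sqrt q$. The Hanson-Wright inequality gives
\begin{equation}\label{eq:HW}
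\|g^TMg\|_{L_q}\le C\big(\sqrt q\,\|M\|_F+q\|M\|_{\op}\big)\qquad\text{if }\tr M=0.
\end{equation}
The unit sphere in dimension at most $q$ has a $\frac12$-net with at most $5^q$ points. Hence a random vector $Y$ of dimension at most $q$ satisfies
\begin{equation}\label{eq:net}
\big\|\|Y\|_2\big\|_{L_q}\le10\sup_{\|c\|_2=1}\|\langle c,Y\rangle\|_{L_q}.
\end{equation}
For a scalar Gaussian, $\E g^q\ge(q/e)^{q/2}$ when $q$ is even, and $\|a+bg\|_{L_q}^2\le a^2+qb^2$ by hypercontractivity.

Since $3\tau/2>\omega$, two real $k\times k$ matrices can be multiplied with $C(\tau)k^{3\tau/2}$ operations by a bilinear algorithm \cite[Chapter 15]{BCS}. In particular, the entries of the product are linear combinations of at most that many terms, each a linear form in the first matrix times a linear form in the second.

The last tool is the estimate of Rudelson and Vershynin, specialized to the rows of $H_L$.

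\begin{lemma}[\cite{RV}; Lemma 12.36 in \cite{FR}]\label{lem:RV}
If $D$ is a sign matrix and $2\le r\le L$, then
\[
\E\max_{|S|\le r}\|(H_LDH_L)_{S,S}\|_{\op}\le C\sqrt{r/L}\,(\log L)^2.
\]
\end{lemma}

Take $r=\lfloor2L^{4/5}\rfloor$. By Markov's inequality, $W=H_LDH_L$ satisfies
\begin{equation}\label{eq:W}
\|W_{S,T}\|_{\op}\le\delta:=L^{-1/20}\qquad\text{whenever }|S|,|T|\le L^{4/5},
\end{equation}
except with probability $CL^{-1/20}(\log L)^2$. Choose an absolute constant $L_0$ such that these probabilities sum to at most $0.01$ over all powers of two $L\ge L_0$, and fix such a $W$ for each $L$. Enlarging $L_0$, we may also assume for $L\ge L_0$ and $\ell:=\lceil\log(5L^2)\rceil$ that
\begin{equation}\label{eq:L0}
7\delta\sqrt\ell\le L^{-1/22}\le\tfrac12,\qquad 2L^{3/4}\ell^{11}\le L^{4/5}\le L/2.
\end{equation}

\subsection{Proof overview}

Let $d=2$, let $\epsilon$ be constant, and think of the rotated factors as Gaussian vectors. The usual sketch is $m^{-1/2}(g_ig_i')_{i\le m}$. With probability $e^{-O(s)}$, both $g_1^2$ and $(g'_1)^2$ exceed $s$. The first coordinate then contributes $s^2/m$ to the squared norm, which forces $m\gtrsim s^2$.

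Now arrange the factors as $k\times k$ matrices $G,G'$ and output $k^{-3/2}G^TG'$. The corresponding bad event is that both matrices have a singular value $\sqrt s$ in a common direction. It contributes only $s^2/k^3$, so $k=s^{2/3}$ is enough. The output still involves $k^3=s^2$ scalar products. We need only certain sums of them, and fast matrix multiplication finds these sums in time $s^\tau$.

Two points remain. Dense Gaussian matrices are too slow, and the guarantee must hold for tensors of any rank. In Section~\ref{sec:rot} we build an orthogonal matrix that can be applied in time $O(L\log L)$ and whose $L^2$ entries are jointly subgaussian up to moments of order $L^{3/4}$. In Section~\ref{sec:comp} we show that, after such rotations, every quadratic form with nonnegative coefficients is dominated in moments by its value at a Gaussian rank-one matrix. In Section~\ref{sec:blocks} we write the error of the sketch as a sum of two such forms, in two different bases. Section~\ref{sec:final} then merges the $d$ factors one by one.

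\section{Main proofs}\label{sec:proofs}

Throughout this section, $L\ge L_0$ is a power of two.

\subsection{Fast rotations with subgaussian entries}\label{sec:rot}

\begin{definition}
A random orthogonal matrix $U\in\R^{L\times L}$ is \emph{regular} if its distribution is invariant under sign changes of the rows and
\[
\|\langle U,B\rangle\|_{L_q}\le44\sqrt{q/L}\,\|B\|_F
\]
for all $B\in\R^{L\times L}$ and all integers $2\le q\le2L^{3/4}$.
\end{definition}

If $U$ is regular, $O$ is a fixed orthogonal matrix and $D$ is an independent sign matrix, then $DOU$ is regular. This follows by conditioning on $D$.

\begin{lemma}\label{lem:perm}
Let $(a_{hj})$ be a nonnegative $L\times L$ array with total sum at most $1$, and let $q\le L/2$ be a positive integer. Let $\mu$ be the largest sum of $q$ entries in distinct rows and distinct columns. For a uniformly random permutation $\pi$,
\[
\Big\|\sum_ha_{h\pi(h)}\Big\|_{L_q}\le\frac2L+\mu.
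\]
\end{lemma}

\begin{proof}
Call the sum $X$. Given $\pi(h_1),\dots,\pi(h_i)$ with $i<q$, the revealed terms contribute at most $\mu$ to $X$. The other terms contribute at most $1/(L-i)\le2/L$ in expectation. Expanding $X^i$ over $h_1,\dots,h_i$ therefore gives $\E X^{i+1}\le(\mu+2/L)\E X^i$.
\end{proof}

\begin{lemma}\label{lem:regular}
There is a regular matrix that can be applied to a vector with $O(L\log L)$ operations.
\end{lemma}

\begin{proof}
For a random orthogonal matrix $U$ and an integer $q\ge2$, let
\[
\sigma_q(U):=\sup\big\{\|\langle U,B\rangle\|_{L_q}:\ \|B\|_F\le1,\ B\text{ has at most $q$ nonzero rows}\big\}.
\]
This is nondecreasing in $q$, and $\sigma_q(U)\le\sqrt q$ because the rows of $U$ are unit vectors. Let $\Pi$ be an independent, uniformly random signed permutation matrix, so that row $h$ of $\Pi U$ is $\xi_hu_{\pi(h)}$. We claim that
\begin{equation}\label{eq:step}
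\sigma_q(W\Pi U)\le\sqrt{2q/L}+7\delta\,\sigma_{q\ell}(U)\qquad\text{for }q\le L^{4/5}.
\end{equation}

Let $B_0$ have at most $q$ nonzero rows and $\|B_0\|_F\le1$. With $B=W^TB_0$,
\[
\langle W\Pi U,B_0\rangle=\sum_h\xi_h\langle u_{\pi(h)},b_h\rangle.
\]
Let $T$ index the $q$ longest rows of $B$. By \eqref{eq:W}, $\sum_{h\in T}\|b_h\|_2^2\le\delta^2$, and hence $\|b_h\|_2\le\delta/\sqrt q$ for $h\notin T$. Conditioning on $\Pi$ shows that the sum over $T$ has $L_q$ norm at most $\delta\sigma_q(U)$.

For the remaining sum, put $a_{hj}=\langle u_j,b_h\rangle^2$ if $h\notin T$, and $a_{hj}=0$ otherwise. Since $U$ is orthogonal, these numbers sum to at most $1$. Apply Khintchine's inequality and then Lemma~\ref{lem:perm}, conditionally on $U$. This gives
\[
\Big\|\sum_{h\notin T}\xi_h\langle u_{\pi(h)},b_h\rangle\Big\|_{L_q}\le\sqrt q\,\big(\sqrt{2/L}+\|\sqrt\mu\|_{L_q}\big).
\]
There are at most $L^{2q}$ choices of positions $(h_i,j_i)_{i\le q}$ in the definition of $\mu$. Using a $\frac12$-net for each choice, $\sqrt\mu$ is at most twice the maximum of at most $(5L^2)^q\le e^{q\ell}$ variables
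\[
\sum_{i:\,h_i\notin T}c_i\langle u_{j_i},b_{h_i}\rangle,\qquad\|c\|_2=1.
\]
Each of them equals $\langle U,B'\rangle$ for a fixed $B'$ with at most $q$ nonzero rows and $\|B'\|_F\le\delta/\sqrt q$. A union bound in $L_{q\ell}$ gives $\|\sqrt\mu\|_{L_q}\le2e\delta q^{-1/2}\sigma_{q\ell}(U)$. As $1+2e<7$, this proves \eqref{eq:step}.

Now let $U=W\Pi_{11}\cdots W\Pi_1$ with independent $\Pi_i$, and let $q\le2L^{3/4}$. By \eqref{eq:L0} we may apply \eqref{eq:step} eleven times and finish with the trivial bound. We obtain
\[
\frac{\sigma_q(U)}{\sqrt q}\le\sqrt{\frac2L}\,\sum_{i=0}^{10}(7\delta\sqrt\ell)^i+(7\delta\sqrt\ell)^{11}\le\frac4{\sqrt L}.
\]

A final independent sign matrix $D$ removes the restriction on the number of rows. Let $\|B\|_F=1$, sort the rows of $B$ by decreasing length, and split them into consecutive blocks $T_0,T_1,\dots$ of size $q$, the last one possibly smaller. The block $T_0$ contributes at most $\sigma_q(U)$ to $\|\langle DU,B\rangle\|_{L_q}$. For $j\ge1$, \eqref{eq:net} gives
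\[
\Big\|\sum_{h\in T_j}\langle u_h,b_h\rangle^2\Big\|_{L_{q/2}}\le100\,\sigma_q(U)^2\max_{h\in T_j}\|b_h\|_2^2\le\frac{100\,\sigma_q(U)^2}{q}\sum_{h\in T_{j-1}}\|b_h\|_2^2.
\]
Summing over $j$ and using Khintchine's inequality, we get $\|\langle DU,B\rangle\|_{L_q}\le11\sigma_q(U)$. So $DU$ is regular. It is a product of a constant number of Hadamard transforms and signed permutations.
\end{proof}

\subsection{Comparison with a Gaussian rank-one matrix}\label{sec:comp}

\begin{lemma}\label{lem:compare}
Let $U,V$ be independent regular matrices, and let $2\le q\le L^{3/4}$ be even. Let $Q$ be a quadratic form with nonnegative coefficients, on $\R^L$ or on $\R^{L\times L}$. Then for $\|z\|_2=1$ and $\|Z\|_F=1$, respectively,
\[
\|Q(Uz)\|_{L_q}\le\frac CL\|Q(g)\|_{L_q},\qquad
\|Q(UZV^T)\|_{L_q}\le\frac C{L^2}\|Q(g\otimes g')\|_{L_q}.
\]
\end{lemma}

\begin{proof}
Consider indices $i_1,\dots,i_{2q}$ and vectors $z_1,\dots,z_{2q}$. Let $d_i$ be the number of occurrences of $i$. Below, sums and products over $i$ run over the indices that occur. We first show that
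\begin{equation}\label{eq:mixed}
\E\prod_{l=1}^{2q}|\langle u_{i_l},z_l\rangle|\le\Big(\frac CL\Big)^q\prod_l\|z_l\|_2\prod_id_i^{d_i/2}.
\end{equation}
We may assume that all $z_l$ are unit vectors. By the inequality of arithmetic and geometric means,
\[
\prod_{l:\,i_l=i}|\langle u_i,z_l\rangle|\le\frac1{d_i}\sum_{l:\,i_l=i}|\langle u_i,z_l\rangle|^{d_i}.
\]
So it suffices to bound $\E\prod_i|Y_i|^{d_i}$, where $Y_i=\langle u_i,w_i\rangle$ for unit vectors $w_i$. The same inequality with weights $d_i/(2q)$, applied to the numbers $Y_i^2/d_i$, gives
\[
\prod_i|Y_i|^{d_i}\le\Big(\frac1{2q}\sum_iY_i^2\Big)^q\prod_id_i^{d_i/2}.
\]
For a unit vector $c$, we have $\sum_ic_iY_i=\langle U,B\rangle$ with $\|B\|_F=1$. Regularity and \eqref{eq:net}, both of order $2q$, give $\E(\sum_iY_i^2)^q\le(Cq/L)^q$. This proves \eqref{eq:mixed}.

Expand $Q(UZV^T)^q$ as a nonnegative combination of monomials $\prod_{l=1}^{2q}\langle u_{i_l},Zv_{j_l}\rangle$. Let $d_i$ and $d'_j$ be the multiplicities of the row and column indices in such a monomial. If one of them is odd, the monomial has mean zero by sign invariance, as does its Gaussian counterpart. Otherwise, apply \eqref{eq:mixed} conditionally on $V$. To handle the resulting factor $\prod_l\|Zv_{j_l}\|_2$, write
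\[
\|Zv_{j_l}\|_2=\sqrt{\pi/2}\;\E_{\gamma_l}|\langle v_{j_l},Z^T\gamma_l\rangle|
\]
with independent standard Gaussian vectors $\gamma_l$. Apply \eqref{eq:mixed} to $V$ and use $\E\|Z^T\gamma_l\|_2\le1$. The mean of the monomial is then at most
\[
\Big(\frac CL\Big)^{2q}\prod_id_i^{d_i/2}\prod_j(d_j')^{d'_j/2}\le\Big(\frac{Ce}L\Big)^{2q}\,\E\prod_lg_{i_l}g'_{j_l}.
\]
Summing over the monomials proves the second claim. The first follows in the same way with a single application of \eqref{eq:mixed}.
\end{proof}

\subsection{The two building blocks}\label{sec:blocks}

We use a version of the strong JL moment property of \cite{Ahle}.

\begin{definition}
A random matrix $A$ has the $(\alpha,s)$-moment property if, for every unit vector $z$, $\E\|Az\|_2^2=1$ and
$\big\|\|Az\|_2^2-1\big\|_{L_q}\le\alpha\sqrt q$ for all even $2\le q\le s$.
\end{definition}

The first block reduces the dimension of one vector.

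\begin{lemma}\label{lem:project}
Let $m\le L$ be a power of two and $s\le\min\{m,L^{3/4}\}$. There is a random $m\times L$ matrix with the $(C/\sqrt m,s)$-moment property that can be applied with $O(L\log L)$ operations.
\end{lemma}

\begin{proof}
Take $U$ from Lemma~\ref{lem:regular}, cut $Uz$ into $L/m$ pieces of length $m$, and add the pieces. The squared norm of the result is $1+Q(Uz)$, where $Q$ has the matrix $(\mathbf 1\mathbf 1^T-Id_{L/m})\otimes Id_m$. This matrix is nonnegative with zero diagonal, so $\E Q(Uz)=0$. Its Frobenius norm is at most $L/\sqrt m$ and its spectral norm is at most $L/m$. Lemma~\ref{lem:compare} and \eqref{eq:HW} give $\|Q(Uz)\|_{L_q}\le C(\sqrt{q/m}+q/m)$.
\end{proof}

The second block merges two factors.

\begin{lemma}\label{lem:merge}
Let $L=tk^2$, where $t,k$ are powers of two and $k^{3/2}\ge s$. There is a random linear map $M:\R^{L\times L}\to\R^L$ with the $(C/\sqrt{ts},s)$-moment property such that $M(x\otimes y)$ is computed by $t$ multiplications of $k\times k$ matrices and $O(L\log L)$ further operations.
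\end{lemma}

\begin{proof}
\emph{Construction.} Index $\R^L$ by triples $(l,b,a)\in[t]\times[k]\times[k]$, and define
\[
T(Y)_{l,a,c}:=\sqrt{tk}\,\sum_{b=1}^kY_{(l,b,a),(l,b,c)}.
\]
If $x$ and $y$ are viewed as $t$-tuples of $k\times k$ matrices $X_l$ and $Y_l$, then $T(x\otimes y)=\sqrt{tk}\,(X_l^TY_l)_{l\le t}$. We abbreviate $\beta=(l,b)$ and identify these $tk$ pairs with binary vectors. Let $\widetilde H=H_{tk}\otimes Id_k$ be the Hadamard transform in the index $\beta$. Take independent $U,V$ from Lemma~\ref{lem:regular} and independent sign matrices $D,D'$. Put
\[
R=D\widetilde HU,\qquad R'=D'\widetilde HV,\qquad M(Z):=T(RZR'^T).
\]
The operation count follows from $M(x\otimes y)=T(Rx\otimes R'y)$.

\emph{Splitting the error.} We have $\|T(Y)\|_2^2=\Delta(Y)+Q_1(Y)$, where
\[
\Delta(Y)=tk\sum_{\beta,a,c}Y_{(\beta,a),(\beta,c)}^2,\qquad
Q_1(Y)=tk\sum_{l,a,c}\ \sum_{b\ne b'}Y_{(l,b,a),(l,b,c)}Y_{(l,b',a),(l,b',c)}.
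\]
Orthogonality of the Hadamard characters gives
\[
\Delta(\widetilde HY\widetilde H^T)=\sum_{a,c}\ \sum_{\mu+\nu=\mu'+\nu'}Y_{(\mu,a),(\nu,c)}Y_{(\mu',a),(\nu',c)}=\|Y\|_F^2+Q_2(Y),
\]
where addition is modulo two and $Q_2$ collects the terms with $\mu\ne\mu'$. The form $\Delta$ is not affected by $D$ and $D'$. Hence, for $\|Z\|_F=1$,
\[
\|M(Z)\|_2^2-1=Q_1(RZR'^T)+Q_2(UZV^T).
\]
Both forms have nonnegative coefficients. Each of their monomials involves two different rows, so both terms have mean zero. The matrices $R,R'$ are also independent and regular, and $s\le k^{3/2}\le L^{3/4}$. By Lemma~\ref{lem:compare}, it remains to bound $L^{-2}\|Q_i(g\otimes g')\|_{L_q}$ for $i=1,2$ and $q\le s$.

\emph{The Gaussian estimate.} View $g$ as a $t$-tuple of $k\times k$ matrices $G_l$. Let $\Gamma$ be block diagonal with blocks $G_lG_l^T$, and define $\Gamma'$ from $g'$ in the same way. Put
\[
E_1=\Gamma'-\operatorname{diag}(\Gamma'),\qquad E_2=\operatorname{diag}(\Gamma')-\frac{\tr\Gamma'}{tk}\,Id_{tk}.
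\]
Then $Q_1(g\otimes g')=tk\langle\Gamma,E_1\rangle$. By rotation invariance, $Q_2(g\otimes g')$ has the same distribution as $\Delta(g\otimes g')-\|g\|_2^2\|g'\|_2^2=tk\langle\Gamma,E_2\rangle$.

Each $E_i$ is block diagonal and traceless. It is an orthogonal projection of $\Gamma'$, so $\|E_i\|_F\le\|\Gamma'\|_F$. Also $\|E_i\|_{\op}\le2\|\Gamma'\|_{\op}$. The quantities $\|\Gamma'\|_F^{1/2}$ and $\|\Gamma'\|_{\op}^{1/2}$ are the $S_4$ norm and the spectral norm of $\bigoplus_lG'_l$, so they are $1$-Lipschitz functions of $g'$. Their means are at most $(3tk^3)^{1/4}$ and $2\sqrt k+\sqrt{2\log t}$, respectively. Thus
\[
\big\|\|\Gamma'\|_F\big\|_{L_q}\le C\big(\sqrt{tk^3}+q\big),\qquad
\big\|\|\Gamma'\|_{\op}\big\|_{L_q}\le C(k+\log t+q).
\]
Since $\langle\Gamma,E_i\rangle=g^T(E_i\otimes Id_k)g$, we can apply \eqref{eq:HW} conditionally on $g'$. Using $q\le k^{3/2}$ in the second line, we obtain
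\begin{align*}
\frac{\|Q_i(g\otimes g')\|_{L_q}}{L^2}
&\le\frac C{tk^3}\Big[\sqrt{qk}\,\big(\sqrt{tk^3}+q\big)+q(k+\log t+q)\Big]\\
&\le C\sqrt q\,\Big[\frac1{k\sqrt t}+\frac{1+\log t}{tk^{3/4}}\Big]
\le C\sqrt{\frac q{tk^{3/2}}}\le C\sqrt{\frac q{ts}}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and its corollaries}\label{sec:final}

The following composition principle is due to Ahle et al.\ \cite{Ahle}. We include a proof for our normalization.

\begin{lemma}\label{lem:compose}
If $A$ has the $(\alpha,s)$-moment property, then so does $Id\otimes A\otimes Id$. If $A_1,\dots,A_J$ are independent, $A_i$ has the $(\alpha_i,s)$-moment property, and $64s\sum_i\alpha_i^2\le(\epsilon/e)^2$, then $A_J\cdots A_1$ is an $(\epsilon,\eta)$-JL embedding.
\end{lemma}

\begin{proof}
The first claim follows from the triangle inequality over the fibers on which $A$ acts. For the second, let $z$ be a unit vector and $S_i=\|A_i\cdots A_1z\|_2^2-1$. Then $S_i=S_{i-1}+(1+S_{i-1})Y_i$, where $Y_i$ is conditionally centered and has conditional $L_q$ norm at most $\alpha_i\sqrt q$ for even $q\le s$.

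Let $Y$ be a variable with these two properties and $Y'$ an independent copy. Then $Y-Y'$ is symmetric, and its even moments up to order $s$ are at most those of $4\alpha_ig$. Jensen's inequality and the binomial formula give, for $a,b\in\R$,
\[
\|a+bY\|_{L_s}^2\le\|a+b(Y-Y')\|_{L_s}^2\le\|a+4\alpha_ibg\|_{L_s}^2\le a^2+16s\alpha_i^2b^2.
\]
Use this conditionally and apply the triangle inequality in $L_{s/2}$. This gives
\[
\|S_i\|_{L_s}^2\le\|S_{i-1}\|_{L_s}^2+16s\alpha_i^2\big(1+\|S_{i-1}\|_{L_s}\big)^2.
\]
By induction, $\|S_i\|_{L_s}^2\le64s\sum_{j\le i}\alpha_j^2\le(\epsilon/e)^2$. Markov's inequality gives $\mathbb P(|S_J|>\epsilon)\le e^{-s}\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C_0\ge L_0$ be a large absolute constant. Choose the smallest powers of two $t,k,m$ with
\[
t\ge C_0d\epsilon^{-2},\qquad k\ge s^{2/3},\qquad m\ge C_0s\epsilon^{-2}.
\]
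Put $L=tk^2$. Then $L\ge ts$, $L\ge m$ and $L^{3/4}\ge s$. The map $A$ consists of the following independent stages.
\begin{enumerate}
\item Map each factor to $\R^L$. If $n_j\le L$, pad it with zeros. Otherwise, pad it to the next power of two and apply Lemma~\ref{lem:project}.
\item Merge two adjacent factors by Lemma~\ref{lem:merge}. Repeat this until one factor remains.
\item Reduce the dimension from $L$ to $m$ by Lemma~\ref{lem:project}.
\end{enumerate}
Each stage is tensored with the identity on the other factors, so $A$ is a linear map on all of $\R^N$. There are $2d$ stages, and $s\sum_i\alpha_i^2\le C(d/t+s/m)\le2C\epsilon^2/C_0$. For large $C_0$, Lemma~\ref{lem:compose} applies.

Every stage maps Kronecker products to Kronecker products. The total cost is therefore at most
\[
C\sum_jn_j\log n_j+Cd\,tk^2\log(tk^2)+C(\tau)\,d\,tk^{3\tau/2}.
\]
Since $3\tau/2>2$ and $k\le2s^{2/3}$, the stated bound follows.
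\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Let $\mathcal S$ be the set of $n\times n$ matrices of rank at most two and Frobenius norm one. For $\rho=\epsilon/8$, it has a $\rho$-net of size at most $(9/\rho)^{4n+2}$ \cite[Lemma 3.1]{CP}. Apply Theorem~\ref{thm:main} with $d=2$, accuracy $\epsilon/2$ and $\eta=e^{-C(\epsilon)n}$. Some realization of $A$ then satisfies $|\|AZ\|_2-1|\le\epsilon/2$ on the net.

Let $K=\sup_{Z\in\mathcal S}\|AZ\|_2$. The difference between $Z\in\mathcal S$ and a nearest net point is a sum of two matrices of rank at most two and norm at most $\rho$. Hence $K\le1+\epsilon/2+2\rho K$, which gives $K\le2$. It follows that $|\|AZ\|_2-1|\le\epsilon/2+4\rho=\epsilon$ on $\mathcal S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:meas}]
Keep the parameters and the first step above. Then merge $\lfloor d/2\rfloor$ disjoint pairs of factors. If one factor is left over, reduce it to a dimension between $ts$ and $2ts$ by Lemma~\ref{lem:project}. Finally, apply Lemma~\ref{lem:project} to the whole remaining tensor, padded if necessary, to reach dimension $m$. Lemma~\ref{lem:compose} applies as before.

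By the bilinear algorithm for matrix multiplication, the rows of each merging map lie in the span of $C(\tau)ts^\tau$ Kronecker products. The rows of $A$ therefore lie in the span of $(C(\tau)ts^\tau)^{\lfloor d/2\rfloor}(2ts)^{d-2\lfloor d/2\rfloor}$ Kronecker products of order $d$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We first note why cancellation is needed for a subquadratic bound.

\begin{proposition}
Suppose that $A=\sum_{l=1}^rw_l(u_l\otimes v_l)^T$ satisfies $\frac12\le\|A(x\otimes y)\|_2\le2$ for all unit vectors $x,y\in\R^n$. Put $\kappa=\|A\|_F^{-2}\sum_l\|w_l\|_2^2\|u_l\|_2^2\|v_l\|_2^2$. Then $r\kappa\ge n^2/16$.
\end{proposition}

\begin{proof}
We have $\|A\|_F^2=\sum_l\langle w_l,A(u_l\otimes v_l)\rangle\le2\sqrt{r\kappa}\,\|A\|_F$. Testing on the standard basis gives $\|A\|_F\ge n/2$.
\end{proof}

If the rows of $A$ are themselves the Kronecker measurements, then $\kappa=1$. In Corollary~\ref{cor:uniform}, $\kappa$ is necessarily polynomially large. So a conditioning assumption can exclude better algorithms. The proof of Theorem~\ref{thm:lower} avoids such an assumption. It uses only that a sum of $r$ Kronecker products has rank at most $r$ whenever its axes are divided into row and column axes.

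\subsection{An inequality for one axis}

Let $x=(x_1,x_2)$ be uniform on the sphere of radius $\sqrt2$ in $\mathbb C^2$. Then
\begin{equation}\label{eq:sphere}
\E x_i\bar x_j=\delta_{ij},\qquad\E x_i\bar x_jx_k\bar x_l=\tfrac23(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}).
\end{equation}
The entries of $xx^*$ are affine functions of
\[
v=\big(\re(x_1\bar x_2),\ \operatorname{Im}(x_1\bar x_2),\ |x_1|^2-1\big),
\]
which is uniform on the unit sphere of $\R^3$.

\begin{lemma}\label{lem:local}
Let $F$ be a bounded matrix-valued function of $x$, and put $F_i=\E[\bar x_iF]$. With $\theta=216/217$,
\[
\frac12\left(\big\|\begin{pmatrix}F_1&F_2\end{pmatrix}\big\|_{S_4}^4+\left\|\begin{pmatrix}F_1\\F_2\end{pmatrix}\right\|_{S_4}^4\right)\le\theta\,\E\|F\|_{S_4}^4.
\]
\end{lemma}

\begin{proof}
Write $F=X+Y$ with $X=x_1F_1+x_2F_2$. Then $\E XY^*=0$ and $\E X^*Y=0$. Put
\[
P=\E XX^*=\sum_iF_iF_i^*,\quad Q=\E X^*X=\sum_iF_i^*F_i,\quad P'=\E YY^*,\quad Q'=\E Y^*Y.
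\]
The left side of the claim is $a=\frac12(\|P\|_F^2+\|Q\|_F^2)$. Let $b=\E\|F\|_{S_4}^4$ and $\gamma=2(b-a)$.

For a matrix-valued function $K$, write $\|K\|=(\E\|K\|_F^2)^{1/2}$. Let $\mathcal PK=3\sum_jv_j\E[v_jK]$ be its orthogonal projection onto the linear functions of $v$. Bessel's inequality for $FF^*$ and for $F^*F$ gives
\[
\gamma\ge2\tr(PP')+\|P'\|_F^2+2\tr(QQ')+\|Q'\|_F^2+\|\mathcal P(FF^*)\|^2+\|\mathcal P(F^*F)\|^2.
\]
Every term on the right is nonnegative, hence at most $\gamma$.

By the Cauchy-Schwarz inequality, $X^*X\preceq2Q$. Thus $\|XY^*\|^2\le2\tr(QQ')\le\gamma$. Next, $K_j=\E[v_jYY^*]$ satisfies $-P'\preceq K_j\preceq P'$. So $\tr((P'-K_j)(P'+K_j))\ge0$, that is, $\|K_j\|_F\le\|P'\|_F$. Hence $\|\mathcal P(YY^*)\|^2=3\sum_j\|K_j\|_F^2\le9\gamma$. From $XX^*=FF^*-XY^*-YX^*-YY^*$ we conclude that
\[
\|XX^*-P\|=\|\mathcal P(XX^*)\|\le6\sqrt\gamma.
\]
In the same way, $\|X^*X-Q\|\le6\sqrt\gamma$.

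On the other hand, \eqref{eq:sphere} gives $\E\|X\|_{S_4}^4=4a/3$. Therefore
\[
\frac{2a}3=\|XX^*-P\|^2+\|X^*X-Q\|^2\le72\gamma=144(b-a),
\]
which is $a\le\theta b$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $\mathbf x=x^{(1)}\otimes\dots\otimes x^{(d)}$ with independent copies of $x$. Let $V\subset(\R^2)^{\otimes d}$ be spanned by $r$ Kronecker products, and let $P_V$ be the orthogonal projection onto $V$. Then
\[
\E\|P_V\re\mathbf x\|_2\le r^{5/4}\theta^{d/4}.
\]
\end{lemma}

\begin{proof}
For a tensor $\varphi$ and $S\subset[d]$, let $\varphi_S$ be the matrix with row axes $S$ and column axes $[d]\setminus S$. Fix a unit vector $w\in V$. Choose a function $f$ with $|f|\le1$ such that $f\cdot w^T\bar{\mathbf x}=|w^T\bar{\mathbf x}|$, and put $\varphi=\E[f\bar{\mathbf x}]$.

Start with the $1\times1$ matrix $f$, and apply Lemma~\ref{lem:local} to $x^{(1)},\dots,x^{(d)}$ in turn, each time conditioning on the later variables. Each application replaces one variable by a row axis or a column axis and averages over the two choices. After $d$ steps,
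\[
2^{-d}\sum_{S\subset[d]}\|\varphi_S\|_{S_4}^4\le\theta^d\,\E|f|^4\le\theta^d.
\]
So $\|\varphi_S\|_{S_4}\le\theta^{d/4}$ for some $S$. The matrix $w_S$ has rank at most $r$ and Frobenius norm one. H\"older's inequality gives
\[
\E|\langle w,\re\mathbf x\rangle|\le w^T\varphi\le\|w_S\|_{S_{4/3}}\|\varphi_S\|_{S_4}\le r^{1/4}\theta^{d/4}.
\]
Sum this over an orthonormal basis of $V$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

By restricting each axis to two coordinates, we may assume that $n_j=2$ for all $j$. Put $c=\frac1{40}\log(1/\theta)$, $r=\lfloor e^{cd}\rfloor$ and $\rho=e^{-cd}$. Consider the two random inputs
\[
z_0=g,\qquad z_1=g+h,\qquad h=e^{5cd}\re\mathbf x,
\]
where $g$ and $\mathbf x$ are independent. We have $\|\re\mathbf x\|_2^2=\frac12(2^d+\re(\mathbf x^T\mathbf x))$, and $\E|\mathbf x^T\mathbf x|^2=(8/3)^d$ by \eqref{eq:sphere}. So, with probability $1-o(1)$ as $d\to\infty$,
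\[
\|z_0\|_2\le2\cdot2^{d/2},\qquad\|z_1\|_2\ge\big(\tfrac12e^{5cd}-2\big)2^{d/2}.
\]
Suppose that the algorithm succeeds with probability at least $2/3$ on every nonzero input. Then its outputs on $z_0$ and $z_1$ have total variation distance at least $1/3-o(1)$. We show that this distance is $o(1)$.

Fix the randomness of the algorithm. By dropping redundant measurements and adding others, we may assume that it makes exactly $r$ linearly independent measurements. Let $w_1,\dots,w_r$ be their Gram-Schmidt orthonormalization and $V$ their span. The observations are equivalent to $y_i=\langle w_i,z\rangle$, and $w_i$ is a function of $y_1,\dots,y_{i-1}$.

For $z_0$, the law $\mu_0$ of $(y_i)$ is standard Gaussian. For $z_1$ with $h$ fixed, the law $\mu_h$ is such that $y_i$ is conditionally Gaussian with mean $\langle w_i,h\rangle$ and variance one. Define $\nu_h$ in the same way, except that the mean is set to zero as soon as $\sum_{j\le i}\langle w_j,h\rangle^2>\rho^2$.

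The relative entropy of $\nu_h$ with respect to $\mu_0$ is at most $\rho^2/2$. By Pinsker's inequality, $d_{TV}(\nu_h,\mu_0)\le\rho/2$. The densities of $\nu_h$ and $\mu_h$ agree on the event $\|P_Vh\|_2\le\rho$, so $d_{TV}(\nu_h,\mu_h)\le\nu_h(\|P_Vh\|_2>\rho)$. Together, these bounds give
\[
d_{TV}(\mu_0,\mu_h)\le\rho+\mu_0\big(\|P_Vh\|_2>\rho\big).
\]
Under $\mu_0$, the subspace $V$ does not depend on $h$. Averaging over $h$ and using Lemma~\ref{lem:small}, we bound the total variation distance by
\[
\rho+\rho^{-1}e^{5cd}\,r^{5/4}e^{-10cd}\le e^{-cd}+e^{-2cd}.
\]
This is a contradiction for large $d$. \qed

\section{Conclusions and implications for oblivious sketching}\label{sec:concl}

The map of Lemma~\ref{lem:merge} can replace the TensorSRHT at the inner nodes of the recursive sketch of \cite{Ahle}. The cost of a node was cubic in $\log(1/\eta)$ in that work and quadratic after \cite{BKW}. It now has exponent $1.59$, and the exponent would be $4/3+o(1)$ if $\omega=2$. Taking equal factors gives the same improvement for feature maps of the polynomial kernel. For general tensors that are accessible only through Kronecker measurements, Theorem~\ref{thm:lower} shows that no counterpart of the polynomial dependence on $d$ exists.

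These are asymptotic results, and the constants in our construction are large. We have not determined the optimal exponent of $\log(1/\eta)$ in the running time, which lies between $1$ and $2\omega/3$. It also remains open whether the exponent of $\log(1/\eta)$ in Corollary~\ref{cor:meas} must grow linearly with $d$.

\begin{thebibliography}{99}
\small
\bibitem{Ahle} T.~D. Ahle, M.~Kapralov, J.~B.~T. Knudsen, R.~Pagh, A.~Velingker, D.~P. Woodruff, A.~Zandieh. Oblivious sketching of high-degree polynomial kernels. \emph{SODA}, 2020.
\bibitem{AL} N.~Ailon, E.~Liberty. Fast dimension reduction using Rademacher series on dual BCH codes. \emph{Discrete Comput. Geom.} 42, 2009.
\bibitem{AR} N.~Ailon, H.~Rauhut. Fast and RIP-optimal transforms. \emph{Discrete Comput. Geom.} 52, 2014.
\bibitem{omega} J.~Alman, R.~Duan, V.~Vassilevska Williams, Y.~Xu, Z.~Xu, R.~Zhou. More asymmetry yields faster matrix multiplication. \emph{SODA}, 2025.
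\bibitem{AY} J.~Alman, H.~Yu. Faster update time for turnstile streaming algorithms. \emph{SODA}, 2020.
\bibitem{BK} S.~Bamberger, F.~Krahmer. Optimal fast Johnson-Lindenstrauss embeddings for large data sets. \emph{Sampl. Theory Signal Process. Data Anal.} 19, 2021.
\bibitem{BKW} S.~Bamberger, F.~Krahmer, R.~Ward. Johnson-Lindenstrauss embeddings with Kronecker structure. arXiv preprint, 2021.
\bibitem{BBK} C.~Battaglino, G.~Ballard, T.~G. Kolda. A practical randomized CP tensor decomposition. \emph{SIAM J. Matrix Anal. Appl.} 39, 2018.
\bibitem{BM} L.~Beretta, C.~Musco. A tight analysis of Khatri-Rao oblivious subspace embeddings. arXiv:2608.28094, 2026.
\bibitem{BCS} P.~B\"urgisser, M.~Clausen, M.~A. Shokrollahi. \emph{Algebraic Complexity Theory}. Springer, 1997.
\bibitem{Camano} C.~Cama\~no, E.~N. Epperly, R.~A. Meyer, J.~A. Tropp. Linear algebra at exponential scale via tensor network dimension reduction. arXiv:2606.15350, 2026.
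\bibitem{CP} E.~J. Cand\`es, Y.~Plan. Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements. \emph{IEEE Trans. Inform. Theory} 57, 2011.
\bibitem{Cazeaux} P.~Cazeaux, M.-S. Dupuy, R.~Figueroa Justiniano. Linear-scaling tensor train sketching. arXiv:2603.11009, 2026.
\bibitem{Chiclana} R.~Chiclana. Randomly permuted orthogonal products and fast dimension reduction. arXiv:2608.18557, 2026.
\bibitem{FR} S.~Foucart, H.~Rauhut. \emph{A Mathematical Introduction to Compressive Sensing}. Birkh\"auser, 2013.
\bibitem{Jain} V.~Jain, N.~S. Pillai, A.~Sah, M.~Sawhney, A.~Smith. Fast and memory-optimal dimension reduction using Kac's walk. \emph{Ann. Appl. Probab.} 32, 2022.
\bibitem{JKW} R.~Jin, T.~G. Kolda, R.~Ward. Faster Johnson-Lindenstrauss transforms via Kronecker products. \emph{Inf. Inference} 10, 2021.
\bibitem{JL} W.~B. Johnson, J.~Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. \emph{Contemp. Math.} 26, 1984.
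\bibitem{KW} F.~Krahmer, R.~Ward. New and improved Johnson-Lindenstrauss embeddings via the restricted isometry property. \emph{SIAM J. Math. Anal.} 43, 2011.
\bibitem{MSW} R.~A. Meyer, W.~Swartworth, D.~P. Woodruff. Understanding the Kronecker matrix-vector complexity of linear algebra. \emph{ICML}, 2025.
\bibitem{RR} B.~T. Rakhshan, G.~Rabusseau. Tensorized random projections. \emph{AISTATS}, 2020.
\bibitem{RV} M.~Rudelson, R.~Vershynin. On sparse reconstruction from Fourier and Gaussian measurements. \emph{Comm. Pure Appl. Math.} 61, 2008.
\bibitem{Ver} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\end{document}
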